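\documentclass[12pt]{amsart}

\usepackage{amssymb,amsthm,amsmath}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\Her}{\mathrm{Her}}
\newcommand{\cuntzle}{\preccurlyeq}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Homomorphisms from $C_0(0,1{]}$]
{A short proof of the classification of homomorphisms from $C_0(0,1]$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A short proof is given of Robert and Santiago's characterization of the C*-algebras
for which homomorphisms from $C_0(0,1]$ are classified by the Cuntz semigroup
pseudometric $d_W$. Their estimate $d_U\leq 4d_W$ for the distance between unitary
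orbits is improved to $d_U\leq 3d_W$. As an application of the method, it is shown
that $d_U=d_W$ in every C*-algebra of stable rank 1.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with deciding, from Cuntz semigroup data, when two homomorphisms
from $C_0(0,1]$ to a C*-algebra $A$ are equivalent. In \cite{ciuperca-elliott}, Ciuperca and
Elliott introduce a pseudometric $d_W$ on the morphisms from $\Cu(C_0(0,1])$ to $\Cu(A)$.
For $A$ of stable rank 1 they prove that $d_W\leq d_U\leq 8d_W$, where $d_U$ is the distance between
unitary orbits. In \cite[Theorem 1]{robert-santiago}, Robert and Santiago determine exactly
when $d_W$ classifies, and lower the factor to 4. Our purpose is to give a simpler proof of their theorem.
It yields the factor 3.

\begin{theorem}\label{main}
For a C*-algebra $A$, the following two conditions are equivalent.

(I) Whenever $e\in A$ is a positive contraction and $x\in A$ satisfies $ex=xe=x$, the elements
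$x^*x+e$ and $xx^*+e$ are stably approximately unitarily equivalent.

(II) Any two homomorphisms $\phi,\psi\colon C_0(0,1]\to A$ with $d_W(\Cu(\phi),\Cu(\psi))=0$
are stably approximately unitarily equivalent.

Under these conditions, all homomorphisms $\phi,\psi\colon C_0(0,1]\to A$ satisfy
\begin{equation}\label{inequalities}
d_W(\phi,\psi)\leq d_U(\phi,\psi)\leq 3d_W(\phi,\psi).
\end{equation}
\end{theorem}

As in \cite{ciuperca-elliott} and \cite{robert-santiago}, we approximate $a=\phi(\id)$ and $b=\psi(\id)$
by multiples of sums of \emph{towers}, that is, of sequences of positive contractions each of which is a unit for the next.
Ciuperca and Elliott obtain towers from chains of Hilbert modules, and match two termwise isomorphic chains,
up to an error proportional to the mesh, by successive approximate extensions of isomorphisms.
Robert and Santiago intertwine the towers of $a$ and $b$ by a back-and-forth induction. At each step they
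perturb the terms already built on one side, so as to restore the exact relations that the next step needs.

Here no tower is ever perturbed. We show that under (I) the sum of a tower is determined, up to stable approximate
unitary equivalence, by the Murray-von Neumann classes of its terms (Lemma \ref{uniqueness}). We are then free to
replace the terms coming from $a$ and from $b$ by equivalent copies that alternate in a \emph{single} tower.
Such copies exist in any C*-algebra (Lemma \ref{existence}), and the even and odd sums of a tower differ in norm by at most 1.

Several ingredients come from the two papers just mentioned. Lemma \ref{existence} is a version for positive elements of
the construction of chains in \cite[proof of Theorem 4.1]{ciuperca-elliott}. Transporting an element under a
common unit before applying (I), and comparing even with odd terms, are both done in \cite[Section 3.1]{robert-santiago}.
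We also keep the argument given there for the easy implication (II)$\Rightarrow$(I).

Robert and Santiago record in \cite[Section 4.2]{robert-santiago} a question of Toms: is $d_U=d_W$ when $A$ has stable rank 1?
They prove the equality for certain inductive limits; see \cite{jacelon-strung-toms} for results on simple
$\mathcal Z$-stable algebras. In the last section, which is not needed for Theorem \ref{main}, we answer the question by
combining our two lemmas on towers with the interpolation theorem of Antoine, Perera, Robert, and Thiel \cite{aprt}.

\begin{theorem}\label{isometry}
If $A$ satisfies (I) and $\Cu(A)$ has the Riesz interpolation property, then $d_U=d_W$ on the positive elements of $A$.
This applies to every C*-algebra of stable rank 1.
\end{theorem}

We do not know whether (I) alone implies this equality.

\section{Preliminary definitions and results}

The material of this section is standard, and is valid in every C*-algebra.

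\subsection{Relations on positive elements}
We regard $A$ as the hereditary subalgebra $A\otimes e_{11}$ of the unitization $(A\otimes\K)^\sim$.
For $a,b\in A^+$ let us write $\Her(a)=\overline{aAa}$, and

(i) $a\sim b$ if $a=x^*x$ and $b=xx^*$ for some $x\in A$,

(ii) $a\cuntzle b$ if $d_n^*bd_n\to a$ for some sequence $(d_n)$ in $A$,

(iii) $a\lhd b$ if $ab=ba=a$.

\noindent
These relations are transitive, and do not change when $A$ is replaced by $A\otimes\K$. We have
$a\cuntzle b$ if $a\sim b$ or if $a\in\Her(b)$. The Cuntz semigroup $\Cu(A)$ consists of the classes $[a]$
of positive elements of $A\otimes\K$ under Cuntz equivalence ($a\cuntzle b\cuntzle a$), ordered by $\cuntzle$.
We need the following two facts.

\smallskip
(P1) \emph{If $a\sim b$, there is an isomorphism $\theta\colon\Her(a)\to\Her(b)$ such that $\theta(a)=b$ and
$\theta(c)\sim c$ for all $c\in\Her(a)^+$.}

\smallskip
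Indeed, if $a=x^*x$, $b=xx^*$, and $x=v|x|$ is the polar decomposition in $A^{**}$, take $\theta(c)=vcv^*$.
The equivalence is implemented by $vc^{1/2}\in A$. Notice that $c\lhd a$ implies $c\in\Her(a)$ and
$\theta(c)\lhd b$. Also, $(a-t)_+\sim(b-t)_+$ for all $t\geq0$.

\smallskip
(P2) \emph{If $a\cuntzle b$ and $\epsilon>0$, there are $\delta>0$ and $c\in\Her((b-\delta)_+)^+\subseteq \Her(b)$ such that
$(a-\epsilon)_+\sim c$.}

\smallskip
This is R\o rdam's lemma (\cite[Proposition 2.4]{rordam}; see also \cite[Lemma 2.2]{kirchberg-rordam}).

\subsection{The pseudometrics $d_U$ and $d_W$}
For selfadjoint $a,b\in(A\otimes\K)^\sim$ set
\[
d_U(a,b)=\inf\{\|uau^*-b\|\mid u\in(A\otimes\K)^\sim\text{ unitary}\}.
\]
This pseudometric is dominated by the norm distance, and $d_U(sa+t,sb+t)=s\,d_U(a,b)$ for $s\geq 0$ and $t\in\R$.
The elements $a$ and $b$ are \emph{stably approximately unitarily equivalent} if $d_U(a,b)=0$. We abbreviate this to
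$a\approx b$. The equivalence relation $\approx$ passes to norm limits.

For $a,b\in A^+$, let $d_W(a,b)$ be the infimum of the numbers $r\geq0$ such that
\begin{equation}\label{defdW}
(a-t-r)_+\cuntzle(b-t)_+\quad\text{and}\quad(b-t-r)_+\cuntzle(a-t)_+\quad\text{for all }t\geq0.
\end{equation}
Then \eqref{defdW} holds for every $r>d_W(a,b)$, and $d_W(sa,sb)=s\,d_W(a,b)$ for $s\geq0$.

Homomorphisms $\phi\colon C_0(0,1]\to A$ correspond bijectively to positive contractions $\phi(\id)\in A$.
The pseudometrics and the relation $\approx$ are carried over to homomorphisms by this bijection. In particular, $d_W(\phi,\psi)$ and
$d_W(\Cu(\phi),\Cu(\psi))$ both mean $d_W(\phi(\id),\psi(\id))$.

\begin{lemma}\label{basic}
Let $a,b\in A^+$.

(i) $d_W(a,b)\leq d_U(a,b)$.

(ii) If $a\sim b$ then $a\approx b$.
\end{lemma}

\begin{proof}
(i) Let $r>d_U(a,b)$, and choose a unitary conjugate $b'$ of $b$ with $\|a-b'\|\leq r$. For $t\geq0$ and
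$h=(a-t-r)_+$ we have
\[
h^3=h(a-t-r)h\leq h(b'-t)_+h.
\]
Hence $h\cuntzle(b'-t)_+\sim(b-t)_+$. By symmetry, \eqref{defdW} holds.

(ii) Let $a=x^*x$ and $b=xx^*$, and factor $x=x_1x_2$ with $x_1,x_2\in A$. Since $x_1\otimes e_{12}$ and $x_2\otimes e_{21}$ are nilpotent,
$z_n=(x_1\otimes e_{12}+\frac1n)(x_2\otimes e_{21}+\frac1n)$ is invertible in $(A\otimes\K)^\sim$.
The unitary $z_n|z_n|^{-1}$ conjugates $z_n^*z_n$ to $z_nz_n^*$, and $z_n\to x$.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let us call a finite sequence $(c_k)_{k=0}^n$ of positive contractions of $A$ a \emph{tower} if
$c_{k+1}\lhd c_k$ for all $k<n$. A tower is decreasing, and its subsequences are towers.
For $\epsilon>0$ fix a continuous function $f_\epsilon\colon\R\to[0,1]$ that is $0$ on $(-\infty,\epsilon]$ and $1$ on $[2\epsilon,\infty)$.

\begin{lemma}\label{existence}
Let $y_0,\dots,y_n\in A^+$ satisfy $y_{k+1}\cuntzle(y_k-2\epsilon)_+$ for all $k<n$. Then there is a tower
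$(c_k)_{k=0}^n$ with $c_k\sim f_\epsilon(y_k)$ for all $k$.
\end{lemma}

\begin{proof}
Set $c_0=f_\epsilon(y_0)$, and suppose that $c_k$ has been found. Since $f_\epsilon(y_{k+1})\in\Her((y_{k+1}-\epsilon)_+)$,
(P2) and (P1) give $w\in\Her((y_k-2\epsilon)_+)^+$ with $w\sim f_\epsilon(y_{k+1})$. Then
$w\lhd f_\epsilon(y_k)\sim c_k$, so (P1) gives $c_{k+1}$ with $w\sim c_{k+1}\lhd c_k$.
\end{proof}

\begin{lemma}\label{uniqueness}
Suppose that $A$ satisfies (I). If $(c_k)_{k=0}^n$ and $(d_k)_{k=0}^n$ are towers with $c_k\sim d_k$ for all $k$, then
$\sum_{k=0}^nc_k\approx\sum_{k=0}^nd_k$.
\end{lemma}

\begin{proof}
We use induction on $n$. The case $n=0$ is Lemma \ref{basic} (ii). For $n\geq1$, let
$\theta\colon\Her(c_0)\to\Her(d_0)$ be as in (P1), and set
\[
c=\theta(c_1+\dots+c_n),\qquad d=d_1+\dots+d_n.
\]
Then $c,d\lhd d_0$ and $\sum_{k=0}^nc_k\sim c+d_0$. So it suffices to prove that $c+d_0\approx d+d_0$.

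By the induction hypothesis $c\sim c_1+\dots+c_n\approx d$. Choose unitaries $u_j\in(A\otimes\K)^\sim$ with
$u_jcu_j^*\to d$, and set $x_j=d^{1/4}u_jc^{1/4}$. Then $x_j\in A$ and $d_0x_j=x_jd_0=x_j$, so (I) gives
\begin{equation}\label{useI}
x_j^*x_j+d_0\approx x_jx_j^*+d_0.
\end{equation}
Moreover,
\[
x_j-u_jc^{1/2}=(d^{1/4}-u_jc^{1/4}u_j^*)\,u_jc^{1/4}\to0.
\]
Hence $x_j^*x_j\to c$ and $x_jx_j^*\to d$, and we conclude by passing to the limit in \eqref{useI}.
\end{proof}

We will also use an estimate for staircase functions. Let $r,\eta>0$, and let $g_0,g_1,\ldots$ be functions from $\R$ to $[0,1]$
that are $0$ on $(-\infty,0]$ and $1$ on $[\eta,\infty)$. For $t\geq-r$, at least $(t-\eta)/2r$ of the numbers
$g_j(t-2jr)$ are equal to $1$, and at most $(t+2r)/2r$ of them are nonzero. Thus,
\begin{equation}\label{staircase}
\Big|\,2r\sum_{j\geq0}g_j(t-2jr)-r-t\,\Big|\leq r+\eta\qquad\text{for }t\geq-r.
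\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
(II)$\Rightarrow$(I). Let $x$ and $e$ be as in (I), and let $c$ be either $x^*x$ or $xx^*$. The algebra $C^*(c,e)$ is commutative,
and on its spectrum $e=1$ wherever $c\neq0$. For $0\leq t<1$, the functions $(c+e-t)_+$ and $(e-t)_+$ therefore have the same
zeros, and so are Cuntz equivalent. For $t\geq1$ we have $(c+e-t)_+=(c-(t-1))_+$. In both cases the Cuntz class
of $(c+e-t)_+$ is the same for the two choices of $c$. Thus $d_W(x^*x+e,xx^*+e)=0$. Dividing both elements by
$1+\|x\|^2$ and applying (II), we obtain (I).

(I)$\Rightarrow$(II). Let $a,b\in A^+$. Let us show that $d_U(a,b)\leq3d_W(a,b)$. This gives (II) and, with
Lemma \ref{basic} (i), also \eqref{inequalities}.

Choose $r,\epsilon>0$ with $r-2\epsilon>d_W(a,b)$, and an integer $m\geq1$ with $2mr\geq\|a\|,\|b\|$. For $0\leq k<2m$ set
\[
y_k=\begin{cases}(a-kr)_+&\text{if $k$ is even,}\\ (b-kr)_+&\text{if $k$ is odd.}\end{cases}
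\]
By \eqref{defdW}, $y_{k+1}\cuntzle(y_k-2\epsilon)_+$. So Lemma \ref{existence} gives a tower $(c_k)$ with
$c_k\sim f_\epsilon(y_k)$. In $(A\otimes\K)^\sim$ set
\begin{equation}\label{pq}
p=2r\sum_{k\text{ even}}c_k-r,\qquad q=2r\sum_{k\text{ odd}}c_k.
\end{equation}
Since $1\geq c_0\geq c_1\geq\dots\geq0$, we have $0\leq\sum_k(-1)^kc_k\leq1$. Hence $\|p-q\|\leq r$.

The sequences $(f_\epsilon(a-2jr))_{j<m}$ and $(f_\epsilon(b-r-2jr))_{j<m}$ are towers, termwise equivalent
to $(c_{2j})_{j<m}$ and $(c_{2j+1})_{j<m}$ respectively. By Lemma \ref{uniqueness},
\[
p\approx2r\sum_{j\geq0}f_\epsilon(a-2jr)-r,\qquad q\approx2r\sum_{j\geq0}f_\epsilon(b-r-2jr),
\]
the terms with $j\geq m$ being zero. Applying \eqref{staircase}, with $\eta=2\epsilon$, on the spectra of $a$ and $b-r$, we get
$d_U(a,p)\leq r+2\epsilon$ and $d_U(q,b)\leq r+2\epsilon$. Therefore,
\[
d_U(a,b)\leq d_U(a,p)+\|p-q\|+d_U(q,b)\leq3r+4\epsilon.
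\]
Now let $\epsilon\to0$ and then $r\to d_W(a,b)$.
\end{proof}

\section{The isometry question}

The semigroup $\Cu(A)$ has the \emph{Riesz interpolation property} if, whenever $u_i\leq v_j$ for $i,j=1,2$,
there is $w$ with $u_i\leq w\leq v_j$ for $i,j=1,2$. By induction, the same then holds for any two nonempty finite families.
By \cite[Theorem 3.5]{aprt}, $\Cu(A)$ has this property for every C*-algebra $A$ of stable rank 1.

In the estimate $3r$ obtained above, $2r$ is the cost of replacing $a$ and $b$ by staircases.
Interpolation lets us go from $a$ to $b$ through $N$ towers with a mesh $N$ times finer, while paying this cost only at the two ends.

\begin{proof}[Proof of Theorem \ref{isometry}]
Let $a,b\in A^+$. Fix an odd integer $N\geq 1$, a number $r>d_W(a,b)/N$, and an integer $m\geq 1$ with $2mr\geq\|a\|,\|b\|$. Consider the finite set of pairs of integers
\[
P=\{(i,k)\mid 0\leq i\leq N,\ 0\leq k<2m,\ i+k\text{ even}\},
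\]
partially ordered by $(i',k')\leq(i,k)$ if $k'-k\geq|i'-i|$. We refer to $i$ as the column and to $k$ as the row.
On the two outer columns set
\[
z_{0,k}=(a-kr)_+,\qquad z_{N,k}=(b-kr)_+.
\]
Since $Nr>d_W(a,b)$, the map $(i,k)\mapsto[z_{i,k}]$ is order preserving on the union of these columns. Its values are at most $[a+b]$.
We extend it to $P$ one point at a time, keeping both properties: at a new point, interpolate between $0$ and the values already assigned
below that point, on one side, and $[a+b]$ and the values already assigned above it, on the other.
Let $z_{i,k}\in(A\otimes\K)^+$ represent the new values.

Using (P2) in $A\otimes\K$, choose successively $r/2\geq\delta_{2m-1}\geq\dots\geq\delta_0>0$ such that
\[
(z_{i',k+1}-\delta_{k+1})_+\cuntzle(z_{i,k}-2\delta_k)_+\qquad\text{whenever }|i'-i|=1.
\]
Since $z_{i,k}\cuntzle a+b$, (P2) also gives $y_{i,k}\in A^+$ with $y_{i,k}\sim(z_{i,k}-\delta_k)_+$. For $i=0,N$ we take
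$y_{i,k}=(z_{i,k}-\delta_k)_+$. With $\epsilon=\delta_0/2$ we then have
\[
y_{i',k+1}\cuntzle(y_{i,k}-2\epsilon)_+\qquad\text{whenever }|i'-i|=1.
\]

For $1\leq i\leq N$, the columns $i-1$ and $i$ together contain exactly one point of each row. Apply Lemma \ref{existence} to the
corresponding elements $y_{i-1,k}$ and $y_{i,k}$, listed by row, and define $p_i$ and $q_i$ from the resulting tower by \eqref{pq}.
As before, $\|p_i-q_i\|\leq r$. For $i<N$, the towers numbered $i$ and $i+1$ have equivalent terms in the rows occupied by column $i$.
So Lemma \ref{uniqueness} gives $q_i\approx q_{i+1}$ if $i$ is odd, and $p_i\approx p_{i+1}$ if $i$ is even. The triangle inequality
along $p_1,q_1,q_2,p_2,p_3,\dots,p_N,q_N$ yields
\[
d_U(p_1,q_N)\leq Nr.
\]

The function $h_k(t)=f_\epsilon(t-\delta_k)$ is $0$ on $(-\infty,0]$ and $1$ on $[r,\infty)$. Hence the elements
$f_\epsilon(y_{0,k})=h_k(a-kr)$, $k$ even, form a tower, and so do the elements $f_\epsilon(y_{N,k})=h_k(b-kr)$, $k$ odd.
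Lemma \ref{uniqueness} and \eqref{staircase}, with $\eta=r$, give $d_U(a,p_1)\leq2r$ and $d_U(q_N,b)\leq2r$.
Thus $d_U(a,b)\leq(N+4)r$. Letting $r\to d_W(a,b)/N$ and then $N\to\infty$, we get $d_U(a,b)\leq d_W(a,b)$.
The reverse inequality is Lemma \ref{basic} (i).

It remains to recall, from \cite[Section 4.1]{robert-santiago}, why stable rank 1 implies (I). Given $x$ and $e$ as in (I), the subalgebra
$B=\{y\in A\mid ey=ye=y\}$ is hereditary, and so has stable rank 1. Hence $x$ is a limit of invertible elements $w_n\in B+\C1$.
The unitary $w_n|w_n|^{-1}$ commutes with $e$, so it conjugates $w_n^*w_n+e$ to $w_nw_n^*+e$. In the limit, $x^*x+e\approx xx^*+e$.
\end{proof}

\end{document}
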